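\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Sum}{\operatorname{Sum}}
\newcommand{\Mod}{\operatorname{Mod}\text{-}}
\newcommand{\Holim}{\operatorname{Holim}}
\newcommand{\Mcolim}{\operatorname{Mcolim}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ht}{\mathcal{H}}
\newcommand{\tH}{\tilde{H}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\newtheorem{opr}{Definition}
\newtheorem{ques}{Question}

\begin{document}

\title{Self-small silting objects and t-structures whose heart is a module category}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\bf Nicol\'as, Saor\'in and Zvonareva asked whether every self-small silting object is compact. We show that this fails for a three-term silting complex over a noncommutative principal ideal domain, and for a tilting object over a dg algebra. In any compactly generated triangulated category, we prove that a self-small tilting object is compact exactly when its cohomology is bounded below. Over a ring or a quasi-compact quasi-separated scheme, this condition is automatic if the endomorphism ring has weak global dimension at most one.

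We deduce a Morita theorem that needs no enhancement and no smashing or co-smashing hypothesis. Classical tilting objects correspond, up to equivalence, to nondegenerate t-structures whose heart is the module category of a ring, has the same extension groups as the ambient category, and consists of objects with bounded cohomology.}
\end{abstract}

{\bf Mathematics Subject Classification:} 18G80, 16E35, 16D90.

\section{Introduction}

Rickard \cite{Ri} and Keller \cite{K} proved that derived equivalences between rings are governed by compact tilting complexes. Such a complex can be recovered from its t-structure, whose heart is a module category. The same holds for the silting objects of Keller and Vossieck \cite{KV}. For a finite dimensional algebra, K\"onig and Yang \cite{KY} characterized the resulting bounded t-structures by a condition on the heart alone.

Psaroudakis and Vit\'oria \cite{PV} and Nicol\'as, Saor\'in and Zvonareva \cite{NSZ} extended silting theory to triangulated categories with coproducts. In a compactly generated category, the nondegenerate co-smashing t-structures whose heart is the module category of a ring correspond to the \emph{self-small} silting objects. Those which are also smashing correspond to the \emph{compact} ones \cite[Corollary 4 and Proposition 2]{NSZ}. Question 2 of \cite{NSZ} asks whether the two classes coincide. The answer was known to be affirmative for tilting objects of finite projective dimension in abelian categories \cite[Corollary 2.5]{FMS}. It was also known for those tilting objects of algebraic categories which are weakly equivalent to a classical silting set \cite[Corollary 10]{NSZ}. Both proofs pass through a derived equivalence. An older result in the same spirit is Trlifaj's theorem that every $*$-module is finitely generated \cite{T}.

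We answer the question in the negative, for silting and for tilting objects.

\smallskip
- {\it (Theorem \ref{thm.counter} and Example \ref{ex.rings}) There is a dg algebra over a field $K$ whose derived category has a noncompact self-small tilting object with endomorphism ring $K\times K$. There is a principal ideal domain with a noncompact self-small three-term silting complex.}
\smallskip

For tilting objects we identify the only obstruction. In the next three statements $\D$ is a compactly generated triangulated category, not assumed to have a model.

\smallskip
- {\it (Theorem \ref{thm.compact}) A self-small tilting object $T$ of $\D$ is compact if and only if, for each compact $C$, one has $\Hom_\D(C,T[i])=0$ for $i\ll0$.}

\smallskip
- {\it (Theorem \ref{thm.morita}) A t-structure in $\D$ is generated by a classical tilting object if and only if it is nondegenerate and its heart $\Ht$ is the module category of a ring, consists of objects with bounded cohomology, and satisfies $\Ext^n_\Ht(M,N)\cong\Hom_\D(M,N[n])$ canonically for all $n$.}

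\smallskip
- {\it (Part of Theorem \ref{thm.auto}) If $\D$ is the derived category of a ring or of a quasi-compact quasi-separated scheme, then every self-small tilting object whose endomorphism ring has weak global dimension at most one is compact.}
\smallskip

In the second statement nothing is assumed about products or coproducts, and the compact objects are not assumed to be bounded for the t-structure. Neither the condition on cohomology nor the one on extensions can be removed. One case remains open: we do not know whether, over a ring, the third statement needs its hypothesis on the endomorphism ring (Question \ref{ques}).

The proofs use towers of precovers, as in \cite[Theorem 2]{NSZ} and in Bondarko's weight Postnikov towers \cite{Bo}. The third statement also uses the pure-injectivity of Brown--Comenetz duals (see \cite{Kr}).

Section \ref{sec.prel} fixes terminology. Sections \ref{sec.compact}, \ref{sec.morita} and \ref{sec.auto} prove the three positive results. Section \ref{sec.dg} contains the counterexamples over dg algebras, and Section \ref{sec.exc} obtains those over rings from exceptional sequences.

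\section{Preliminaries and terminology}\label{sec.prel}

Throughout, $\D$ is a compactly generated triangulated category, and $\Hom$ means $\Hom_\D$. Rings are unital and modules are right modules. References to \cite{NSZ} use the numbering of its arXiv version.

We write a t-structure as $\tau=(\U,\V)$, where $\U$ is the aisle and $\V=\U^\perp[1]$. Its heart is $\Ht=\U\cap\V$, its truncation functors are $\tau^{\leq n}$ and $\tau^{\geq n}$, and its cohomology functors are $\tH^n:\D\to\Ht$. An object is \emph{$\tau$-bounded above} if it lies in some $\U[n]$, \emph{$\tau$-bounded below} if it lies in some $\V[n]$, and \emph{$\tau$-bounded} if both hold. The t-structure is \emph{smashing} if $\V$ is closed under coproducts, and \emph{co-smashing} if $\U$ is closed under products. It is \emph{nondegenerate} if $\bigcap_n\U[n]=0=\bigcap_n\V[n]$. In that case the functors $\tH^n$ detect isomorphisms and membership in $\U$ and $\V$ \cite[Proposition 1.3.7]{BBD}.

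We denote by $\Sum(T)$ the class of coproducts $T^{(I)}$. We put
$$T^{\perp_{>0}}=\{X:\Hom(T,X[i])=0\text{ for all }i>0\},$$
and define $T^{\perp_{<0}}$ similarly. The object $T$ \emph{generates} $\D$ if $\Hom(T,X[i])=0$ for all $i$ implies $X=0$. It is \emph{silting} if $\tau_T=(T^{\perp_{>0}},T^{\perp_{<0}})$ is a t-structure whose aisle contains $T$. It is \emph{tilting} if, moreover, $\Sum(T)$ lies in the heart. It is \emph{self-small} if $\End(T)^{(I)}\to\Hom(T,T^{(I)})$ is bijective for every set $I$. A silting object is \emph{classical} if it is compact. Two silting objects are \emph{equivalent} if they define the same t-structure.

\begin{prop}[{\cite[Theorem 1 and its proof, Lemmas 2 and 5, Corollaries 2 and 3]{NSZ}}]\label{prop.NSZ}
Let $T$ be a silting object and put $\tau_T=(\U,\V)$.
\begin{enumerate}
\item $T$ generates $\D$, the t-structure is nondegenerate, and $\tH^0$ preserves products. The object $\tH^0(T)$ is a projective generator of $\Ht$, and $\Hom(T,X)\cong\Hom_\Ht(\tH^0T,\tH^0X)$ naturally in $X$.
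\item The cone of a $\Sum(T)$-precover of an object of $\U$ lies in $\U[1]$.
\item If $T$ is self-small, then $\Hom(T,-)$ preserves coproducts of objects of $\U$ and induces an equivalence $\Ht\simeq\Mod\End(T)$. In this case $T$ is compact if and only if $\tau_T$ is smashing.
\end{enumerate}
\end{prop}

The following consequence of two known results will be used to recognize silting objects.

\begin{lem}\label{lem.recognition}
Suppose that $T$ generates $\D$ and that $T\in\mathcal X\subseteq T^{\perp_{>0}}$, where $\mathcal X$ is closed under coproducts, extensions and $[1]$. Then $T$ is silting.
\end{lem}
\begin{proof}
The smallest class $\mathcal X_0$ which contains $T$ and has these closure properties is an aisle \cite[Theorem 2.3]{N2}. The functor $\Hom(T,-)$ vanishes on $\mathcal X_0[1]$, and in particular on $T^{(I)}[i]$ for $i>0$. By \cite[Theorem 2]{NSZ}, these conditions make $T$ partial silting. A partial silting generator is silting.
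\end{proof}

We write $\Mcolim$ and $\Holim$ for homotopy colimits and limits of sequences (see \cite{N}). There are Milnor exact sequences
$$0\to{\varprojlim}^1\Hom(A,Y_n[-1])\to\Hom(A,\Holim Y_n)\to\varprojlim\Hom(A,Y_n)\to0,$$
and similar ones for $\Hom(\Mcolim X_n,A)$. The first term vanishes if the transition maps are eventually surjective. A morphism $f$ is invertible if $\Hom(C,f)$ is bijective for all compact $C$.

\begin{opr}
An object $X$ has \emph{bounded below} (resp. \emph{bounded}) \emph{cohomology} if, for every compact $C$, one has $\Hom(C,X[i])=0$ for $i\ll0$ (resp. $|i|\gg0$). The heart of a t-structure is \emph{faithful} if the canonical maps $\Ext^n_\Ht(M,N)\to\Hom(M,N[n])$ are bijective for all $M,N\in\Ht$ and $n\geq0$.
\end{opr}

The bounds may depend on $C$. In the derived category of a ring, these conditions on cohomology have their usual meaning. The heart of a tilting object $T$ is faithful, by dimension shifting: each of its objects is a quotient of some $T^{(I)}$, and $\Hom(T^{(I)},N[n])=0$ for $N\in\Ht$ and $n>0$.

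\section{Self-small tilting objects with bounded cohomology}\label{sec.compact}

The main step is to control coproducts of objects which are bounded above without a common bound.

\begin{lem}\label{lem.key}
Let $T$ be a self-small tilting object with bounded below cohomology. If each $Y_\alpha$ is $\tau_T$-bounded above, then the canonical map
$$\coprod_\alpha\Hom(T,Y_\alpha)\longrightarrow\Hom\Big(T,\coprod_\alpha Y_\alpha\Big)$$
is bijective.
\end{lem}
\begin{proof}
Choose $n_\alpha\geq1$ with $Y_\alpha\in\U[-n_\alpha]$. Put $W_{\alpha,m}=Y_\alpha$ for $m\geq n_\alpha$ and $T_{\alpha,m}=0$ for $m>n_\alpha$. Descending induction and Proposition \ref{prop.NSZ}(2) give triangles
\begin{equation}\label{eq.tower}
T_{\alpha,m}[-m]\longrightarrow W_{\alpha,m}\longrightarrow W_{\alpha,m-1}\longrightarrow T_{\alpha,m}[1-m]\qquad(m\geq1),
\end{equation}
with $T_{\alpha,m}\in\Sum(T)$ and $W_{\alpha,m}\in\U[-m]$. Let $Y$, $W_m$ and $T_m$ denote the coproducts over $\alpha$. We obtain triangles
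\begin{equation}\label{eq.sum}
T_m[-m]\longrightarrow W_m\longrightarrow W_{m-1}\longrightarrow T_m[1-m]
\end{equation}
and compatible maps $Y\to W_m$. Lift the latter to a map $u:Y\to\Holim W_m$.

We claim that $u$ is invertible. Let $C$ be compact, and choose $c\geq0$ with $\Hom(C,T[-m])=0$ for $m\geq c$. By compactness, the same vanishing holds for all objects of $\Sum(T)$. Thus $\Hom(C,-)$ inverts the middle arrow of \eqref{eq.tower} for every $m>c$ and every $\alpha$. Each map $Y_\alpha\to W_{\alpha,m}$ with $m\geq c$ is a finite composition of such arrows. Taking coproducts, we see that $\Hom(C,Y)\to\Hom(C,W_m)$ is bijective for $m\geq c$. This argument also applies to $C[1]$, so the Milnor sequence shows that $\Hom(C,u)$ is bijective. The claim follows.

Since $T$ is tilting, $\Hom(T,T_m[l])=0$ for $l\neq0$. By \eqref{eq.sum}, the tower $\Hom(T,W_m)$ is constant from $m=1$ on, and the tower $\Hom(T,W_m[-1])$ is eventually constant. The claim therefore gives $\Hom(T,Y)\cong\Hom(T,W_1)$. Using \eqref{eq.sum} for $m=1$, we get an exact sequence
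$$0\longrightarrow\Hom(T,Y)\longrightarrow\Hom(T,W_0)\longrightarrow\Hom(T,T_1).$$
The triangles \eqref{eq.tower} give the corresponding sequence for each $\alpha$, compatibly with the coproduct injections. All $W_{\alpha,0}$ and $T_{\alpha,1}$ lie in $\U$. By Proposition \ref{prop.NSZ}(3), the last two terms are the coproducts of their counterparts for the individual $\alpha$. Hence so is the first.
\end{proof}

\begin{thm}\label{thm.compact}
For a tilting object $T$ of $\D$, the following assertions are equivalent:
\begin{enumerate}
\item $T$ is compact.
\item $T$ is self-small and has bounded below cohomology.
\end{enumerate}
In this case every object of the heart has bounded cohomology.
\end{thm}
\begin{proof}
$1)\Longrightarrow2)$ As $T$ is a compact generator, the compact objects form the thick subcategory generated by $T$ (see \cite{N}). If $M\in\Ht$, then $\Hom(T,M[i])=0$ for $i\neq0$, so $M$ has bounded cohomology. This applies to $M=T$ and also proves the last statement.

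$2)\Longrightarrow1)$ Let $X$ be any object. Lemma \ref{lem.key} gives
$$\Hom(T,(\Mcolim\tau^{\leq n}X)[i])\cong\varinjlim\Hom(T,(\tau^{\leq n}X)[i])\cong\Hom(T,X[i])$$
for all $i$. Since $T$ generates, any map $\Mcolim\tau^{\leq n}X\to X$ compatible with the truncation maps is invertible. Thus there is a triangle
$$\coprod_{n\geq0}\tau^{\leq n}X\longrightarrow\coprod_{n\geq0}\tau^{\leq n}X\longrightarrow X\stackrel{+}{\longrightarrow}.$$
Given a family $(X_\alpha)$, take the coproduct of these triangles. Lemma \ref{lem.key} applies to its first two terms and their shifts. By the five lemma, $\coprod\Hom(T,X_\alpha)\to\Hom(T,\coprod X_\alpha)$ is bijective.
\end{proof}

In particular, no assumption on projective dimension is needed in the following statement.

\begin{cor}
Let $R$ be a ring. If a self-small $R$-module, for instance a finitely generated one, is a silting object of $\D(R)$, then it is a classical tilting module.
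\end{cor}
\begin{proof}
There are no negative extensions between modules, so the module is a tilting object. It is compact by Theorem \ref{thm.compact}.
\end{proof}

\section{A tilting bijection without continuity hypotheses}\label{sec.morita}

We now start from a t-structure that is not assumed to come from a silting object.

\begin{lem}\label{lem.faithful}
Let $\tau$ be a t-structure with faithful heart. Let $P$ be projective and $Q$ injective in $\Ht$. There are natural isomorphisms
\begin{enumerate}
\item $\Hom(P,Y[i])\cong\Hom_\Ht(P,\tH^iY)$, if $Y$ is $\tau$-bounded below;
\item $\Hom(Y,Q[i])\cong\Hom_\Ht(\tH^{-i}Y,Q)$, if $Y$ is $\tau$-bounded above.
\end{enumerate}
\end{lem}
\begin{proof}
By duality and shifting, it suffices to prove assertion 1 for $i=0$. Since $P\in\U$, we have $\Hom(P,Y)\cong\Hom(P,\tau^{\leq0}Y)$. The object $\tau^{\leq-1}Y$ is a finite extension of objects $M[l]$ with $M\in\Ht$ and $l\geq1$. By faithfulness, $\Hom(P,-)$ vanishes on it and on its suspension. Hence $\Hom(P,\tau^{\leq0}Y)\cong\Hom(P,\tH^0Y)$.
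\end{proof}

\begin{thm}\label{thm.morita}
For a t-structure $\tau$ in $\D$ with heart $\Ht$, the following assertions are equivalent:
\begin{enumerate}
\item $\tau=\tau_T$ for a classical tilting object $T$.
\item $\tau$ is nondegenerate, and $\Ht$ is faithful, is equivalent to the module category of a ring, and consists of objects with bounded cohomology.
\end{enumerate}
Thus $T\mapsto\tau_T$ is a bijection between equivalence classes of classical tilting objects and t-structures as in assertion 2. All these t-structures are smashing and co-smashing.
\end{thm}
\begin{proof}
$1)\Longrightarrow2)$ This follows from Section \ref{sec.prel} and Theorem \ref{thm.compact}.

$2)\Longrightarrow1)$ Fix a progenerator $T$ and an injective cogenerator $Q$ of $\Ht$.

\smallskip
\emph{Step a) The heart is closed under coproducts in $\D$.} Let $M$ be the coproduct in $\D$ of a family $(M_\alpha)$ in $\Ht$. Then $M\in\U$, and $\Hom(M,Q[i])=\prod\Hom(M_\alpha,Q[i])=0$ for $i>0$. Lemma \ref{lem.faithful}(2) gives $\tH^{-i}M=0$ for $i>0$. By nondegeneracy, $M\in\Ht$.

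Consequently $\Sum(T)\subseteq\Ht$, and $T$ is self-small in $\D$. Moreover, for each compact $C$ there is an integer $c$ such that
\begin{equation}\label{eq.uniform}
\Hom(C,M[i])=0\quad\text{for all }M\in\Ht\text{ and }|i|>c.
\end{equation}
Otherwise a countable coproduct of objects of $\Ht$ would have unbounded cohomology.

\smallskip
\emph{Step b) We have $\U\subseteq T^{\perp_{>0}}$.} Let $Y\in\U$. Put $Y_n=\tau^{\geq-n}Y$ and $\hat Y=\Holim Y_n$, with projections $p_n:\hat Y\to Y_n$. Choose $u:Y\to\hat Y$ so that each $p_nu$ is the truncation map. Lemma \ref{lem.faithful}(1), the bound \eqref{eq.uniform} and the Milnor sequence give the following:
\begin{enumerate}
\item[(i)] $\Hom(T,p_n[i])$ is bijective for $i\geq-n$;
\item[(ii)] for each compact $C$, the map $\Hom(C,p_n)$ is bijective for $n\gg0$.
\end{enumerate}
By (i), $\hat Y\in T^{\perp_{>0}}$. It is therefore enough to prove that $u$ is invertible.

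We construct triangles
$$K_n\stackrel{f_n}{\longrightarrow}\hat Y\longrightarrow Z_n\stackrel{+}{\longrightarrow}\qquad\text{with }\Hom(T,Z_n[i])=0\text{ for }i>-n.$$
Start with $K_0=0$. Given the $n$-th triangle, choose a $\Sum(T)[n]$-precover $T_n[n]\to Z_n$, and let $Z_{n+1}$ be its cone. For $i\geq-n$, the map $\Hom(T,T_n[n+i])\to\Hom(T,Z_n[i])$ is surjective and $\Hom(T,T_n[n+i+1])=0$. So $Z_{n+1}$ has the required property. The octahedral axiom provides the next triangle, together with a map $K_n\to K_{n+1}$ over $\hat Y$ whose cone is $T_n[n]$. In particular, each $K_n$ is $\tau$-bounded and lies in $\U$.

Consider $g_n=p_nf_n:K_n\to Y_n$. The map $\Hom(T,g_n[i])$ is bijective for $i\geq2-n$. Both objects are $\tau$-bounded, so Lemma \ref{lem.faithful}(1) shows that $\tH^i(g_n)$ is invertible in this range. The cone of $g_n$ is thus a finite extension of objects $M[l]$ with $M\in\Ht$ and $l\geq n-1$. By \eqref{eq.uniform}, for each compact $C$ the map $\Hom(C,g_n)$ is bijective for $n\gg0$. By (ii), so is $\Hom(C,f_n)$. Hence the $f_n$ induce an isomorphism $\Mcolim K_n\cong\hat Y$, and so $\hat Y\in\U$.

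Fix $i\in\mathbb Z$. Since $\Hom(T_n[n],Q[j])=0$ for $j\neq n$, the towers $\Hom(K_n,Q[i])$ and $\Hom(K_n,Q[i-1])$ are eventually constant. The Milnor sequence shows that $\Hom(f_n,Q[i])$ is bijective for $n\gg0$. As $\hat Y\in\U$, Lemma \ref{lem.faithful}(2) applies, and $\tH^{-i}(f_n)$ is invertible for $n\gg0$. The same holds for $\tH^{-i}(g_n)$, hence for $\tH^{-i}(p_n)$. Since $\tH^{-i}(p_nu)$ is invertible for $n\gg0$, so is $\tH^{-i}(u)$. By nondegeneracy, $u$ is invertible.

\smallskip
\emph{Step c) Conclusion.} For any $X$, Step b) and Lemma \ref{lem.faithful}(1) give
$$\Hom(T,X)\cong\Hom(T,\tau^{\geq0}X)\cong\Hom_\Ht(T,\tH^0X).$$
By nondegeneracy, $\tau=(T^{\perp_{>0}},T^{\perp_{<0}})$. By Step a), $T$ is a self-small tilting object. It has bounded cohomology, so it is compact by Theorem \ref{thm.compact}.
\end{proof}

Combining this with Rickard's theorem \cite{Ri}, we obtain the following.

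\begin{cor}
Two rings $R$ and $E$ are derived equivalent if and only if $\D(R)$ has a nondegenerate t-structure whose heart is faithful, is contained in $\D^b(R)$, and is equivalent to $\Mod E$.
\end{cor}

\section{Automatic boundedness}\label{sec.auto}

In this section we consider the following condition on $\D$:
\begin{equation}\tag{$*$}
\text{for all compact $C$ and $C'$, one has $\Hom(C,C'[i])=0$ for $i\ll0$.}
\end{equation}
It holds in $\D(R)$ for every ring $R$. It also holds in $\D_{\rm qc}(\mathbb X)$ for every quasi-compact quasi-separated scheme $\mathbb X$. Indeed, this category is compactly generated and its compact objects are the perfect complexes \cite{BV}.

\begin{thm}\label{thm.auto}
Suppose that $\D$ satisfies $(*)$. Let $T$ be a self-small tilting object such that $E=\End(T)$ has weak global dimension at most one. Then $T$ is compact.
\end{thm}
\begin{proof}
Fix a compact object $C$. By Brown representability there is an object $X$ with
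$$\Hom(-,X)\cong\Hom_{\mathbb Z}(\Hom(C,-),\mathbb Q/\mathbb Z).$$
Put $M_j=\tH^j(X)$. Under $\Ht\simeq\Mod E$, the object $M_j$ corresponds to $\Hom(T,X[j])$. This is the character module of the left $E$-module $\Hom(C,T[-j])$, so it has injective dimension at most one. By faithfulness of the heart,
\begin{equation}\label{eq.id}
\Hom(N,M_j[l])=0\qquad\text{for all }N\in\Ht,\ j\in\mathbb Z,\ l\geq2.
\end{equation}
By Theorem \ref{thm.compact}, it suffices to show that $M_j=0$ for $j\gg0$.

\smallskip
\emph{Step a) There are maps $s_j:M_j[-j]\to X$ inducing the identity on $\tH^j$.} The obstruction is the connecting map from $M_j$ to $Y=(\tau^{\leq-1}(X[j]))[1]$. We show that $\Hom(N,Y)=0$ for every $N\in\Ht$.

Put $Y_n=\tau^{\geq-n}Y$. A map $Y\to\Holim Y_n$ lifting the truncation maps is inverted by all the functors $\Hom(T,-[i])$, so it is an isomorphism. We have $Y_1=0$ and triangles
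$$M_{j-n+1}[n]\longrightarrow Y_n\longrightarrow Y_{n-1}\stackrel{+}{\longrightarrow}\qquad(n\geq2).$$
By \eqref{eq.id}, the groups $\Hom(N,Y_n)$ vanish and the maps $\Hom(N,Y_n[-1])\to\Hom(N,Y_{n-1}[-1])$ are surjective. The Milnor sequence gives $\Hom(N,Y)=0$.

\smallskip
\emph{Step b) For $j\geq0$, the map $s_j$ has a left inverse $r_j$.} Put $\Pi=\prod_{j\geq0}M_j[-j]$. Since $C$ is compact, $\Hom(C,-)$ takes the canonical map $\coprod_{j\geq0}M_j[-j]\to\Pi$ to an injection. By the definition of $X$, the map $(s_j)$ therefore extends to a map $s:\Pi\to X$.

We have $\Pi\in\V$. Since $\tH^0$ preserves products, the inclusion $M_j[-j]\to\Pi$ induces an isomorphism on $\tH^j$. Thus $\tH^j(s)$ is invertible for $j\geq0$, and the composition $\Pi\to X\to\tau^{\geq0}X$ is an isomorphism. So $s$ is a split monomorphism, and so is each $s_j$.

\smallskip
\emph{Step c) Almost all $M_j$ with $j\geq0$ vanish.} For each compact $C'$, the group $\Hom(C',X[j])$ is the character group of $\Hom(C,C'[-j])$. By $(*)$, it is zero for $j\gg0$. Hence the canonical map $\coprod_{j\geq0}X[j]\to\prod_{j\geq0}X[j]$ is invertible.

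Choose maps $a_j:T\to M_j$, with $a_j\neq0$ whenever $M_j\neq0$. The composition
$$T\xrightarrow{(s_j[j]\,a_j)}\prod_{j\geq0}X[j]\cong\coprod_{j\geq0}X[j]\xrightarrow{\coprod r_j[j]}\coprod_{j\geq0}M_j$$
has components $a_j$. Since all $M_j$ lie in $\U$, Proposition \ref{prop.NSZ}(3) shows that only finitely many $a_j$ are nonzero.
\end{proof}

\begin{ques}\label{ques}
Let $R$ be a ring. Is every self-small tilting object of $\D(R)$ compact, with no restriction on its endomorphism ring?
\end{ques}

\section{Self-small objects which are not compact}\label{sec.dg}

From now on $K$ is a field. Let $I$ be the nonunital algebra of $\mathbb N\times\mathbb N$ matrices over $K$ with finitely many nonzero entries. Give the matrix unit $e_{mn}$ the degree $m-n$, where $m,n\geq0$. We regard $\Lambda=K\cdot1\oplus I$ as a dg algebra with zero differential.

\begin{thm}\label{thm.counter}
The object $T=e_{00}\Lambda\oplus\Lambda/I$ is a self-small tilting object of $\D(\Lambda)$ with $\End(T)=K\times K$. It is not compact, and $\D(\Lambda)$ is not triangle equivalent to the derived category of the heart.
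\end{thm}
\begin{proof}
For $X\in\D(\Lambda)$, the cohomology $H^*(X)$ is a graded $\Lambda$-module. Put
$$a^i(X)=H^i(X)e_{00},\qquad b^i(X)=H^i(X)\Big/\bigoplus_{n\geq0}H^i(X)e_{nn}.$$
The functor $b^i$ is the direct limit of the direct summands $H^i(-)(1-e_{00}-\dots-e_{nn})$ of $H^i$. Hence $a^i$ and $b^i$ are cohomological and preserve coproducts. The class
$$\mathcal X=\{X:a^i(X)=0=b^i(X)\text{ for all }i>0\}$$
is therefore closed under coproducts, extensions and $[1]$. The graded spaces $(a^*,b^*)$ equal $(K,0)$ on $e_{00}\Lambda$ and $(0,K)$ on $\Lambda/I$, with $K$ in degree zero. In particular, $T\in\mathcal X$.

We claim that there are natural isomorphisms
\begin{equation}\label{eq.ab}
\Hom(e_{00}\Lambda,X[i])\cong a^i(X),\qquad\Hom(\Lambda/I,X[i])\cong b^i(X)
\end{equation}
for $X\in\mathcal X$ and $i\in\mathbb Z$. The first is clear. For the second, note that $I=\bigoplus_ne_{nn}\Lambda$. So restriction along $I\to\Lambda$ is the map
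$$\rho^i:H^i(X)\longrightarrow\Hom(I,X[i])=\prod_nH^i(X)e_{nn},\qquad x\mapsto(xe_{nn})_n.$$
Multiplication by $e_{n0}$ identifies $H^i(X)e_{nn}$ with $a^{i+n}(X)$, which is zero for $n>-i$. Thus the product is a finite direct sum. It follows that each $\rho^i$ is surjective, and that its kernel projects isomorphically onto $b^i(X)$. The triangle
$$I\longrightarrow\Lambda\longrightarrow\Lambda/I\stackrel{w}{\longrightarrow}I[1]$$
now proves the claim.

Since $e_{nn}\Lambda\cong(e_{00}\Lambda)[-n]$, this triangle also shows that $T$ generates $\D(\Lambda)$. By \eqref{eq.ab} and Lemma \ref{lem.recognition}, $T$ is silting. Applying \eqref{eq.ab} to coproducts of copies of the two summands of $T$, we see that $T$ is tilting and self-small, and that $\End(T)=K\times K$.

The object $I$ is an infinite coproduct of nonzero objects, so it is not compact. Hence $\Lambda/I$ is not compact and $w\neq0$. Every finite subcoproduct of $I$ is a direct summand of $\Lambda$, so $\Hom(C,w)=0$ for all compact $C$. No nonzero morphism of $\D(K\times K)$ has this property. This proves the last assertion.
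\end{proof}

So the boundedness hypotheses in Theorems \ref{thm.compact} and \ref{thm.morita}, and condition $(*)$ in Theorem \ref{thm.auto}, cannot be omitted.

\begin{rem}
Theorem \ref{thm.auto} does not extend from objects to the self-small tilting sets of \cite{NSZ}. Let $R=K\cdot1\oplus J$, with $J=\bigoplus_{n\geq0}Ke_n$, be the ring of eventually constant sequences. Repeat the last proof with $a^i(X)=\bigoplus_nH^{i-n}(X)e_n$ and $b^i(X)=H^i(X)/H^i(X)J$. It shows that $\{e_nR[n]:n\geq0\}\cup\{R/J\}$ is a self-small tilting set in $\D(R)$ with semisimple heart. However, $R/J$ is not compact.
\end{rem}

Theorem \ref{thm.compact} fails for silting objects, even when self-smallness is required in every degree.

\begin{ex}
Let $B=K[x]/(x^2)$, with $x$ of degree $2$ and zero differential. Then $T=K$ is a noncompact silting object of $\D(B)$ with bounded cohomology. Moreover, $\Hom(T,T^{(J)}[i])=\Hom(T,T[i])^{(J)}$ for all $i$ and all sets $J$.
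\end{ex}
\begin{proof}
The dg module $T$ has the semifree resolution $\bigoplus_{n\geq0}v_nB$, where $v_n$ has degree $n$, $d(v_0)=0$ and $d(v_n)=v_{n-1}x$ for $n>0$. Hence $\Hom(T,T^{(J)}[i])$ is $K^{(J)}$ for $i\leq0$ and zero for $i>0$. Since $B$ is finite dimensional, $\bigoplus_i\Hom(C,T[i])$ is finite dimensional for every compact $C$. So $T$ has bounded cohomology and is not compact.

The resolution gives $T\cong\Mcolim P_n$, where $P_0=B$ and the cone of $P_{n-1}\to P_n$ is $B[-n]$. Suppose that $H^i(X)=0$ for $i>0$. Then $\Hom(P_n,X[1])=0$, and the maps $\Hom(P_n,X)\to\Hom(P_{n-1},X)$ are surjective. Therefore $\Hom(T,X[1])=0$. Finally, $T$ generates because $B$ is an extension of $T$ by $T[-2]$. Apply Lemma \ref{lem.recognition} to the class of these objects $X$.
\end{proof}

\section{Relation with exceptional sequences}\label{sec.exc}

Let $R$ be a ring. Following \cite[Section 8]{NSZ}, a sequence $(T_0,\dots,T_r)$ of $R$-modules is \emph{exceptional} if $\Ext^k_R(T_n,T_p^{(J)})=0$ for all sets $J$ whenever $n>p$ and $k\geq0$, or $n=p$ and $k>0$. It is \emph{complete} if it generates $\D(R)$. In \cite[Proposition 5]{NSZ}, suitable shifts of such a sequence are shown to be partial silting. Leaving one more degree between consecutive terms removes the morphisms of degree zero between them, and these are the only ones that self-smallness tests.

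\begin{prop}\label{prop.exc}
Let $(T_0,\dots,T_r)$ be a complete exceptional sequence of self-small modules of finite projective dimension. Choose $s\geq1$ such that $\Ext^k_R(T_n,T_p^{(J)})=0$ for all $n<p$, all $k\geq s$ and all sets $J$. Then $T=\bigoplus_nT_n[ns]$ is a self-small silting object of $\D(R)$, and $\End(T)=\prod_n\End_R(T_n)$.
\end{prop}
\begin{proof}
We have
$$\Hom(T_n[ns],T_p^{(J)}[ps+i])=\Ext_R^{(p-n)s+i}(T_n,T_p^{(J)}).$$
For $i\geq0$, this vanishes unless $p=n$ and $i=0$. This proves self-smallness and the formula for $\End(T)$, and it gives $\Sum(T)\subseteq T^{\perp_{>0}}$. The object $T$ lies in the standard aisle $\D^{\leq0}(R)$, and $\Hom(T,-)$ vanishes on $\D^{\leq0}(R)[q]$ for $q\gg0$. By \cite[Theorem 2]{NSZ}, $T$ is partial silting. It is silting because the sequence is complete.
\end{proof}

\begin{ex}\label{ex.rings}
In each case below, $T$ is a noncompact self-small silting object of $\D(R)$. It is isomorphic to a complex of projective modules in degrees $-2,-1,0$, and its endomorphism ring is a product of two division rings.
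\begin{enumerate}
\item Let $R=\left(\begin{smallmatrix}K&W\\0&K\end{smallmatrix}\right)$, where $W$ is an infinite dimensional vector space. Let $S_1$ and $S_2$ be the simple modules, with $S_2$ projective. Take $T=S_1\oplus S_2[2]$.
\item Let $R$ be the ring of differential polynomials over a universal differential field. Cozzens \cite{C} proved that $R$ is a left and right principal ideal domain, not a division ring, which has a unique simple module $S$, and that $S$ is injective. Take $T=Q\oplus S[1]$, where $Q$ is the division ring of fractions.
\end{enumerate}
\end{ex}
\begin{proof}
Both rings are hereditary, which gives the assertion about degrees.

1) The projective cover of $S_1$ has kernel $S_2^{(\dim W)}$. Thus $(S_1,S_2)$ is a complete exceptional sequence, and Proposition \ref{prop.exc} applies with $s=2$. The module $S_1$ is not finitely presented, so $T$ is not compact.

2) Since $R$ is noetherian, all modules $Q^{(J)}$ and $S^{(J)}$ are injective. Moreover, $\Hom_R(S,Q^{(J)})=0$. So $(Q,S)$ is exceptional, and we may take $s=1$. The module $S$ is self-small because it is finitely generated. The module $Q$ is self-small because $\Hom_R(Q,Q^{(J)})=\Hom_Q(Q,Q^{(J)})$.

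Finitely generated torsion $R$-modules have finite length, so they are semisimple by the injectivity of $S$. Hence $Q/R\in\Sum(S)$, and the sequence is complete. Finally, if $a$ is a nonzero nonunit, the submodules $a^{-n}R$ of $Q$ form a strictly ascending chain. So $Q$ is not finitely generated, and $T$ is not compact.
\end{proof}

By Proposition \ref{prop.NSZ}, these examples give nondegenerate co-smashing t-structures which are not smashing, although their hearts are module categories contained in $\D^b(R)$. In particular, faithfulness cannot be omitted from Theorem \ref{thm.morita}. Our last result locates the failure and shows that three terms are the minimum.

\begin{prop}
Let $T$ be a self-small silting object of $\D(R)$ which is a complex of projective modules in degrees $-d,\dots,0$. Then $T$ is compact if and only if the heart of $\tau_T$ is closed under coproducts in $\D(R)$. This always holds when $d\leq1$.
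\end{prop}
\begin{proof}
If $T$ is compact, the heart is clearly closed under coproducts. For the other assertions, by Proposition \ref{prop.NSZ}(3), it suffices to show that $\V$ is closed under coproducts. We have $\D^{\geq0}(R)\subseteq\V$. We also have $\D^{\leq-d}(R)\subseteq\U$, and hence $\V\subseteq\D^{\geq-d}(R)$.

Suppose that the heart is closed under coproducts, and let $(Y_\alpha)$ be a family in $\V$. The objects $\tau^{\geq d}Y_\alpha$ lie in $\V[-d]\subseteq\D^{\geq0}(R)$, so their coproduct lies in $\V$. The object $\coprod Y_\alpha$ is a finite extension of this coproduct and of the objects $(\coprod_\alpha\tH^jY_\alpha)[-j]$ with $0\leq j<d$. So it lies in $\V$.

If $d\leq1$, then $\V$ consists of those $Y\in\D^{\geq-1}(R)$ with $\Hom_R(H^0T,H^{-1}Y)=0$. This class is closed under coproducts, because a coproduct of modules embeds in their product.
\end{proof}

\end{document}
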